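\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\mmse}{\mathrm{mmse}}

\title{On the Joint Log-Convexity of the $p$-th Error in Gaussian Noise and the MMSE Phase Transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem of bounding the Minimum Mean Square Error (MMSE) of an $n$-dimensional input in Gaussian noise, below a Signal-to-Noise Ratio (SNR) at which it is constrained, is revisited. A short proof is given of the theorem of Dytso, Bustin, Tuninetti, Devroye, Poor and Shamai, which provides such a bound and asserts that the phase transition region has width of order $n^{-1/2}$.

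The proof rests on one observation: the $p$-th error of a fixed estimator, divided by $\mathsf{snr}^{n/2}$, is jointly log-convex in $(p,\mathsf{snr})$. Convexity on one triangle gives the bound. Moving one vertex of the triangle gives the width, which was stated without a derivation and does not follow from the original bound. As a complement, the order $n^{-1/2}$ is shown to be exact.
\end{abstract}

\section{Introduction}

Let a random vector $\X\in\mathbb{R}^n$ be observed at SNR $s>0$ through
\begin{align}
\Y_s=\X+\Z/\sqrt{s}, \label{eq:channel}
\end{align}
where $\Z\sim\mathcal{N}(\mathbf{0},\I)$ is independent of $\X$. This is the usual output $\sqrt{s}\,\X+\Z$, rescaled so that the SNR affects only the noise. The MMSE per dimension is
\begin{align}
\mmse(\X,s)=\frac1n\,\E\left|\X-\E[\X|\Y_s]\right|^2 .
\end{align}
For long codes the MMSE drops abruptly at the SNR where decoding becomes possible. Theorem~4 of \cite{MMPE} limits how abrupt the drop can be at finite $n$. We take it as the main theorem of \cite{MMPE}, since it is where the tools developed there for the Minimum Mean $p$-th Error (MMPE) are combined. \emph{Our aim is to obtain both its bound and its width from a single convexity inequality.}

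\subsection{Past Work}

Bounds on the MMSE give converses through the I-MMSE relationship \cite{IMMSE}. Above an SNR $s_0$ at which the MMSE is known, the single-crossing-point property (SCPP) \cite{GWSV,BPPS} gives a tight bound. Below $s_0$, the limit $n\to\infty$ was treated in \cite{MGS,BS}. In \cite{Dist}, an estimate on the derivative of the MMSE led to a bound for finite $n$, with a transition region of width of order $1/n$. See \cite{Survey} for a survey.

In \cite{MMPE}, the theorem is reached in several stages.\footnote{All numbering, and all comments on \cite{MMPE}, refer to its arXiv version of July 2016.} A degraded copy of the channel yields a change of measure formula (Proposition~8). H\"older's inequality and the chi-square moment generating function, with exponents tuned to keep the latter finite, yield a complementary SCPP bound (Proposition~19). The resulting MMPE of higher order is then interpolated (Proposition~12) and bounded by moments (Proposition~10). A free parameter is selected by a sequence of approximations (Appendix~N). We know of no other proof.

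We keep two ideas from \cite{MMPE}: an estimator designed for $s_0$ is used at a lower SNR, and the underlying inequality is H\"older's. The moment bound is also proved as in \cite{GWSV,MMPE}. Comparing two channels by H\"older's inequality is a standard device; see \cite{AM}. In detection theory, a power of the SNR was factored out of the symbol error rate in \cite{RT} to leave a Laplace transform, and convexity of error rates in the SNR was studied in \cite{LKG}. Here the order $p$ is treated as a second Laplace variable.

\subsection{Paper Outline and Main Contributions}

\begin{enumerate}
\item Section~\ref{sec:def} recalls the optimization problem and the meaning of the width.
\item In Section~\ref{sec:convex}, Proposition~\ref{prop:convex} gives the joint log-convexity, and Corollary~\ref{cor:three} evaluates it on a triangle. This one step replaces Propositions~8, 12 and~19 of \cite{MMPE}. It needs no auxiliary channel, likelihood ratio, moment generating function or property of the MMPE.
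\item In Section~\ref{sec:main}, Theorem~\ref{thm:main} recovers \cite[Theorem~4]{MMPE}:
\begin{itemize}
\item the bound comes from a vertex at SNR $s/2$;
\item the width comes from a vertex at SNR $s/(1+n^{-1/2})$; and
\item the approximate choice of the free parameter receives an explicit guarantee.
\end{itemize}
\item In Section~\ref{sec:exact}, Proposition~\ref{prop:exact} shows that the order $n^{-1/2}$ belongs to the problem itself and not only to the bound. It is not used in the proof of Theorem~\ref{thm:main}.
\end{enumerate}

\subsection{Notation}

\begin{itemize}
\item $|\cdot|$ is the Euclidean norm and, as in \cite{MMPE}, $\|\U\|_p^p:=\frac1n\E|\U|^p$;
\item in particular, $\|\Z\|_p^p=2^{p/2}\,\Gamma(\frac{n+p}{2})/(n\Gamma(\frac n2))$ and $\|\Z\|_4^4=n+2$;
\item $s$ and $s_0$ stand for the $\mathsf{snr}$ and $\mathsf{snr}_0$ of \cite{MMPE}; and
\item information is measured in nats, and $0^0:=1$.
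\end{itemize}

\section{Problem Definition}
\label{sec:def}

\begin{definition}[\cite{Dist}]
Fix $s_0>0$ and $\beta\in[0,1]$, and put
\begin{align}
m:=\frac{\beta}{1+\beta s_0},\qquad\text{so that } s_0m<1 .
\end{align}
An input is \emph{feasible} if $\|\X\|_2^2\le1$ and $\mmse(\X,s_0)\le m$. The supremum of $\mmse(\X,s)$ over feasible inputs is denoted by $\mathrm{M}_n(s)$.
\end{definition}

The estimators $\Y_s$ and $\frac{s}{1+s}\Y_s$ show that
\begin{align}
\mmse(\X,s)\le\frac1s,\qquad \mmse(\X,s)\le\frac{\|\X\|_2^2+s}{(1+s)^2}. \label{eq:linear}
\end{align}
Hence $\mathrm{M}_n(s)\le\frac1{1+s}$, which is the linear MMSE (LMMSE) bound. There is a transition only for $0<\beta<1$: for $\beta=0$ the feasible inputs are constants, and for $\beta=1$ the standard Gaussian input is feasible.

The width of order $1/n$ that \cite{MMPE} sets out to improve is computed in \cite[Proposition~4]{Dist} by intersecting an upper bound with the LMMSE bound. We follow that convention here, and consider the width of $\mathrm{M}_n$ itself in Section~\ref{sec:exact}.

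\begin{definition}
\label{def:width}
If an upper bound on $\mathrm{M}_n(s)$, $0<s\le s_0$, lies below $\frac1{1+s}$ exactly for $s_L<s\le s_0$, the \emph{width} of its phase transition region is $W(n):=s_0-s_L$.
\end{definition}

\section{Properties of the $p$-th Error of a Fixed Estimator}
\label{sec:convex}

\subsection{Joint Log-Convexity}

\begin{prop}
\label{prop:convex}
For any $\X$ and any Borel function $f:\mathbb{R}^n\to\mathbb{R}^n$, let
\begin{align}
F(p,s):=s^{-n/2}\,\E|\X-f(\Y_s)|^p,\qquad p\ge0,\ s>0 .
\end{align}
If $(p,s)=\sum_i a_i(p_i,s_i)$ is a finite convex combination with positive weights and each $F(p_i,s_i)$ is finite, then $F(p,s)\le\prod_iF(p_i,s_i)^{a_i}$.
\end{prop}

\begin{proof}
Writing out the density of the noise in \eqref{eq:channel},
\begin{align*}
F(p,s)=(2\pi)^{-n/2}\iint|\bx-f(\bx+\bw)|^{p}\,\eu^{-s|\bw|^2/2}\,d\bw\,dP_{\X}(\bx).
\end{align*}
The integrand at $(p,s)$ equals $\prod_ig_i^{a_i}$, where $g_i$ is the integrand at $(p_i,s_i)$. The claim is therefore H\"older's inequality $\int\prod_ig_i^{a_i}\le\prod_i(\int g_i)^{a_i}$.
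\end{proof}

\subsection{A Three-Point Bound}

From now on $f(\by)=\E[\X|\Y_{s_0}=\by]$. Its error is both $\X-\E[\X|\Y_{s_0}]$ and $(\E[\Z|\Y_{s_0}]-\Z)/\sqrt{s_0}$. Conditional expectation contracts $\|\cdot\|_r$ for $r\ge1$, so the triangle inequality gives
\begin{align}
M_r:=\|\X-\E[\X|\Y_{s_0}]\|_r^r\le2^r\min\left(\frac{\|\Z\|_r^r}{s_0^{r/2}},\ \|\X\|_r^r\right). \label{eq:Mr}
\end{align}
Thus $F$ is controlled on the line $s=s_0$. It is also known exactly on the line $p=0$, where $F(0,u)=u^{-n/2}$. We enclose the point $(2,s)$ in a triangle with vertices on these two lines.

\begin{corollary}
\label{cor:three}
Let $\mmse(\X,s_0)\le m$, $0<u<s\le s_0$ and $\theta:=\frac{s-u}{s_0-u}$. For $r>2$ with $r\ge2/\theta$,
\begin{align}
\mmse(\X,s)\le\frac{1}{n^{1-\theta}}\left(\frac{s}{s_0^{\theta}u^{1-\theta}}\right)^{n/2}M_r^{\frac{2(1-\theta)}{r-2}}\;m^{\frac{\theta r-2}{r-2}} . \label{eq:three}
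\end{align}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:convex}, omitting any zero weight, to
\begin{align*}
(2,s)=\frac{\theta r-2}{r-2}\,(2,s_0)+\frac{2(1-\theta)}{r-2}\,(r,s_0)+(1-\theta)\,(0,u).
\end{align*}
The first two weights add up to $\theta$. Now substitute $F(2,s_0)\le s_0^{-n/2}nm$, $F(r,s_0)=s_0^{-n/2}nM_r$ and $F(0,u)=u^{-n/2}$, and use $n\,\mmse(\X,s)\le s^{n/2}F(2,s)$.
\end{proof}

\section{Bounds on the MMSE and Phase Transitions}
\label{sec:main}

\subsection{The Main Theorem}

\begin{theorem}
\label{thm:main}
Let $\mmse(\X,s_0)\le m=\frac{\beta}{1+\beta s_0}$, $0<s\le s_0$ and $\gamma:=\frac{s}{2s_0-s}$.
\begin{enumerate}
\item \emph{(Bound.)} For every $r>2$ with $r\ge2/\gamma$,
\begin{subequations}
\begin{align}
\mmse(\X,s)&\le\left(\frac{s}{s_0}\right)^{\frac{n-1}{2}}\kappa(r,\gamma,n)\,m^{\frac{\gamma r-2}{r-2}}\le\kappa(r,\gamma,n)\,m^{\frac{\gamma r-2}{r-2}}, \label{eq:main}\\
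\kappa(r,\gamma,n)&:=\frac{\sqrt2}{n^{1-\gamma}}\left(\frac{1+\gamma}{\gamma}\right)^{\frac{n(1-\gamma)-1}{2}}M_r^{\frac{2(1-\gamma)}{r-2}},
\end{align}
\end{subequations}
where $M_r$ satisfies \eqref{eq:Mr}.

\item \emph{(Width.)} If $0<\beta<1$, then
\begin{align}
\mmse(\X,s)\le B_n(s):=m\left(\frac{8}{s_0m}\right)^{4\sqrt n\,(s_0-s)/s}, \label{eq:Bn}
\end{align}
and this bound has width $W(n)=\Theta(n^{-1/2})$.

\item \emph{(Choice of $r$.)} Let $\beta>0$ and $s<s_0$, and replace $M_r$ in \eqref{eq:main} by $2^r\|\Z\|_r^r/s_0^{r/2}$. Then
\begin{align}
r_0:=\max\left(2\ln\frac{4\eu}{s_0m},\ \frac2\gamma\right) \label{eq:r0}
\end{align}
attains the minimum over $r\ge2/\gamma$ to within a factor $\eu^{1-\gamma}$. For fixed $n$, the exact minimizer satisfies $r_{\rm opt}/r_0\to1$ as $s_0m\to0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{1)} Take $u=s/2$ in \eqref{eq:three}. Then $\theta=\gamma$ and, since $\frac{1+\gamma}{\gamma}=\frac{2s_0}{s}$,
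\begin{align*}
\left(\frac{s}{s_0^{\gamma}u^{1-\gamma}}\right)^{\frac n2}
=2^{\frac{n(1-\gamma)}2}\left(\frac s{s_0}\right)^{\frac{n\gamma}2}
=\left(\frac{s}{s_0}\right)^{\frac{n-1}{2}}\sqrt2\left(\frac{1+\gamma}{\gamma}\right)^{\frac{n(1-\gamma)-1}{2}} .
\end{align*}
This is \eqref{eq:main}.

\emph{2)} Put $x:=\sqrt n\,(s_0-s)/s$. If $x>\frac14$, then $B_n(s)\ge8^{4x}/s_0\ge(1+x)/s_0\ge1/s$, and \eqref{eq:linear} applies. If $x\le\frac14$, take $u=s/(1+n^{-1/2})$. Then
\begin{align}
1-\theta\le\frac{s_0-s}{s-u}=(1+\sqrt n)\,\frac{s_0-s}{s}\le2x\le\frac12, \label{eq:theta}
\end{align}
so $r=4$ is allowed in \eqref{eq:three}. Moreover, $\ln t\le t-1$ gives
\begin{align}
\ln\frac{s}{s_0^\theta u^{1-\theta}}\le\theta\left(\frac s{s_0}-1\right)+(1-\theta)\left(\frac su-1\right)=\frac{(s_0-s)(s-u)}{s_0u}\le\frac xn . \label{eq:second}
\end{align}
Therefore
\begin{align*}
\mmse(\X,s)\stackrel{a)}{\le}m\,\eu^{x/2}\left(\frac{M_4}{nm^2}\right)^{1-\theta}
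\stackrel{b)}{\le}m\,\eu^{x/2}\left(\frac{48}{s_0^2m^2}\right)^{2x}\stackrel{c)}{\le}B_n(s).
\end{align*}
Here a) combines \eqref{eq:three} and \eqref{eq:second}; b) uses $M_4\le16(n+2)/s_0^2\le48n/s_0^2$, together with \eqref{eq:theta} and $s_0m<1$; and c) uses $48^2\sqrt{\eu}<8^4$.

For the width, let $a:=4\ln\frac8{s_0m}>1$. The function $\ln((1+s)B_n(s))$ has derivative $\frac1{1+s}-a\sqrt n\,s_0/s^2<0$ on $(0,s_0]$. It tends to $+\infty$ as $s\to0$, and it is negative at $s_0$ because $\beta<1$. Its unique zero $s_L$ satisfies
\begin{align*}
\sqrt n\,W(n)=\frac{s_L}{a}\ln\frac1{(1+s_L)m}.
\end{align*}
The right side is at most $\frac{s_0}{a}\ln\frac1m$. Hence $s_L\to s_0$, and $\sqrt n\,W(n)\to\frac{s_0}{a}\ln\frac1{(1+s_0)m}>0$.

\emph{3)} This is a one-variable minimization, carried out in Appendix~\ref{app:r}.
\end{proof}

\begin{remark}
The outer inequality in \eqref{eq:main}, minimized over $r$, is the bound of \cite[Theorem~4]{MMPE}. The factor $(s/s_0)^{(n-1)/2}$ is gained because \cite[Proposition~8]{MMPE} normalizes its likelihood ratio by $(s/s_0)^{1/2}$ in place of $(s/s_0)^{n/2}$. With $m=\mmse(\X,s_0)$, the two entries of \eqref{eq:r0} are the two approximate minimizers proposed in \cite{MMPE}. There the switch between them occurs when $2/\gamma$ passes the logarithm; we switch where they coincide.
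\end{remark}

\begin{remark}
The vertex has to move in order to obtain the width. If $\mmse(\X,s_0)=m>0$, then $nM_r\ge(nm)^{r/2}$ by Jensen's inequality. The last member of \eqref{eq:main} is then at least $2^{n(1-\gamma)/2}m$ whenever $n(1-\gamma)\ge1$. Since $1-\gamma\ge(s_0-s)/s_0$, it improves on the LMMSE bound only within $O(1/n)$ of $s_0$, whatever $r$ is. The reason is visible in \eqref{eq:second}: the exponent is of order $n(s_0-s)(s-u)$, so $s-u$ should also be of order $n^{-1/2}$.
\end{remark}

\subsection{Exactness of the Order $n^{-1/2}$}
\label{sec:exact}

The statement $W(n)=O(n^{-1/2})$ could also be read as a claim about $\mathrm{M}_n$ itself. For $\epsilon\ge0$, let $W_\epsilon(n)$ be the infimum of those $w\in[0,s_0]$ for which
\begin{align*}
\mathrm{M}_n(s)\ge\frac1{1+s}-\epsilon\quad\text{for all } 0<s\le s_0-w .
\end{align*}
The next result shows that this reading is true for every small positive tolerance $\epsilon$, and false without a tolerance.

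\begin{prop}
\label{prop:exact}
Let $0<\beta<1$. If $0<\epsilon<\frac1{1+s_0}-m$, then $W_\epsilon(n)=\Theta(n^{-1/2})$. In contrast, $W_0(n)=s_0$ for every $n$.
\end{prop}

\begin{proof}
The proof is in Appendix~\ref{app:exact}.
\end{proof}

\section{Concluding Remarks}

The bound and the width in \cite[Theorem~4]{MMPE} are two instances of one inequality, and they differ in the position of one vertex. The same picture explains the parameter $\gamma$: it is the weight for which $s=\gamma s_0+(1-\gamma)\frac s2$.

The argument is not tied to the quadratic loss. Applying Proposition~\ref{prop:convex} to $(p,s)=\gamma\,(p/\gamma,s_0)+(1-\gamma)(0,s/2)$ and minimizing over $f$ gives the complementary SCPP bound \cite[Proposition~19]{MMPE} for every order $p$, again with the extra factor $(s/s_0)^{(n-1)/2}$. The constants in \eqref{eq:Bn} have not been optimized.

\appendices

\section{On the Choice of $r$ in Theorem~\ref{thm:main}}
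\label{app:r}

Put $k:=\frac r2-1$, $L:=\ln\frac4{s_0m}>0$ and $\varphi(k):=\ln\Gamma(\frac n2+1+k)-\ln\Gamma(\frac n2+1)$. Then $\|\Z\|_r^r=2^k\eu^{\varphi(k)}$. Up to a factor independent of $r$, the bound equals $\eu^{(1-\gamma)h(k)}$, where
\begin{align*}
h(k):=\frac{L+\varphi(k)}{k},\qquad k^2h'(k)=\int_0^kt\,\varphi''(t)\,dt-L .
\end{align*}
Comparing the series $\varphi''(t)=\sum_{j\ge1}(\frac n2+t+j)^{-2}$ with an integral gives
\begin{align*}
\frac{t}{t+\frac n2+1}\le t\,\varphi''(t)\le1 .
\end{align*}
Hence $h$ decreases up to a point $k^*\ge L$ and increases afterwards, and $k^*/L\to1$ as $L\to\infty$ with $n$ fixed.

The minimizer subject to $r\ge2/\gamma$ is $k_{\rm opt}=\max(k^*,\frac1\gamma-1)$, while $r_0$ corresponds to $k_0=\max(L,\frac1\gamma-1)\le k_{\rm opt}$. Thus $r_{\rm opt}/r_0\to1$. Finally, integrating $h'(k)\ge-L/k^2$ from $k_0$ to $k_{\rm opt}$ gives $h(k_0)-h(k_{\rm opt})\le L/k_0\le1$, which is the claimed factor $\eu^{1-\gamma}$. \qed

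\section{Proof of Proposition~\ref{prop:exact}}
\label{app:exact}

\subsection{Lower Bound on $W_\epsilon(n)$}

By \eqref{eq:Bn}, there is a $c>0$, independent of $n$, such that $\mathrm{M}_n(s)<\frac1{1+s_0}-\epsilon$ for $s_0-c/\sqrt n\le s\le s_0$. Hence $W_\epsilon(n)\ge c/\sqrt n$.

\subsection{Upper Bound on $W_\epsilon(n)$}

We use a random code whose rate is below capacity by order $n^{-1/2}$, the scale familiar from \cite{PPV}. The two applications of Jensen's inequality below are standard in one-shot coding \cite{YAG} and in channel resolvability \cite{Hayashi}. We also use the I-MMSE relationship \cite{IMMSE}: if $\E|\X|^2<\infty$, then $I(\X;\Y_{s_0})=\frac n2\int_0^{s_0}\mmse(\X,t)\,dt$.

Let $C:=\frac12\ln(1+s_0)$ and $N:=\lceil\eu^{nC-K\sqrt n}\rceil$, with $K>0$ fixed below. Let $\cC=(\X_1,\dots,\X_N)$ consist of independent $\mathcal{N}(\mathbf{0},\I)$ vectors, let $J$ be an independent uniform index, and put $\X=\X_J$ and $\Y=\Y_{s_0}$. Write $P_\cC$ and $m_\cC(s)$ for the power per dimension and the MMSE of $\X$ given the codebook. Define
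\begin{align*}
\ell_j:=\frac{p_{\Y|\X}(\Y|\X_j)}{p_\Y(\Y)},\qquad T:=\sum_{j\ne J}\ell_j .
\end{align*}
Then $\E[T|J,\X,\Y]=N-1$. The variable $\ln\ell_J=nC+\frac12\big(\frac{s_0}{1+s_0}|\Y|^2-|\Z|^2\big)$ has mean $nC$ and variance $\frac{ns_0}{1+s_0}\le n$.

\emph{Feasibility.} Draw $J'$ from the posterior of $J$ given $(\Y,\cC)$. By the inequalities of Jensen and Chebyshev,
\begin{align*}
\Prob[J'\ne J]=\E\frac{T}{\ell_J+T}\le\E\min\left(1,\frac{N-1}{\ell_J}\right)\le\frac4{K^2}+\eu^{-K\sqrt n/2}.
\end{align*}
Both $\X_J$ and $\X_{J'}$ are standard Gaussian, so $\E|\X_J-\X_{J'}|^4\le48n^2$. The Cauchy--Schwarz inequality gives
\begin{align*}
\E\,m_\cC(s_0)\le\frac1n\E|\X_J-\X_{J'}|^2\le\sqrt{48\,\Prob[J'\ne J]} .
\end{align*}
Fix $K$ so that this is at most $m/8$ for all $n$. Then $\Prob[m_\cC(s_0)>m]\le\frac18$. Also $\Prob[P_\cC\le1]\to\frac12$ by the central limit theorem. For large $n$, the codebook therefore defines a feasible input with probability at least $\frac14$.

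\emph{The MMSE below $s_0$.} Let $g(s):=\frac1{1+s}-\E\,m_\cC(s)$. It is nonnegative, because $\X$ is standard Gaussian and revealing $\cC$ cannot increase the MMSE. By the I-MMSE relationship and Jensen's inequality,
\begin{align*}
\frac n2\int_0^{s_0}g(t)\,dt&=I(\X;\Y)-I(\X;\Y|\cC)=\E\ln\frac{\ell_J+T}{N}\le\E\ln\left(1+\frac{\ell_J}N\right)\\
&\le\ln2+\E|\ln\ell_J-nC|+K\sqrt n\le(K+2)\sqrt n .
\end{align*}
The MMSE is nonincreasing in the SNR, so $g(t)\ge g(s)-(t-s)$ for $t\ge s$. For $D>0$, integration over $[s,s+D/\sqrt n]$ gives
\begin{align}
g(s)\le\frac{2(K+2)}{D}+\frac D{\sqrt n}\qquad\text{for } 0<s\le s_0-\frac{D}{\sqrt n}. \label{eq:g}
\end{align}

By \eqref{eq:linear}, the variable $\frac1{1+s}+|P_\cC-1|-m_\cC(s)$ is nonnegative. Its mean is at most $g(s)+\sqrt{2/n}$, and it is at least $\frac1{1+s}-\mathrm{M}_n(s)$ whenever the codebook is feasible. Hence, for large $n$,
\begin{align*}
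\frac1{1+s}-\mathrm{M}_n(s)\le4\left(g(s)+\sqrt{2/n}\right).
\end{align*}
Taking $D=16(K+2)/\epsilon$ in \eqref{eq:g} yields $W_\epsilon(n)\le D/\sqrt n$ for large $n$.

\subsection{The Case $\epsilon=0$}

We first check that the MMSE is continuous under convergence in distribution of the input (cf.\ \cite{WV}). Let $\phi$ be the density of $\Z/\sqrt s$. Let $q_0(\by)$, $q_1(\by)$ and $q_2(\by)$ be the expectations of $\phi(\bw)$, $\bw\phi(\bw)$ and $|\bw|^2\phi(\bw)$ at $\bw=\by-\X$. Then
\begin{align*}
n\,\mmse(\X,s)=\int\left(q_2-\frac{|q_1|^2}{q_0}\right)d\by=\frac ns-\int\frac{|q_1|^2}{q_0}\,d\by .
\end{align*}
Both integrands are nonnegative, and they converge pointwise when the inputs converge in distribution. Fatou's lemma gives lower semicontinuity from the first expression and upper semicontinuity from the second.

The feasible laws thus form a tight and closed set, and $\mathrm{M}_n(s)$ is attained by some feasible $\X$. Suppose that $\mathrm{M}_n(s)=\frac1{1+s}$ for some $s>0$. By \eqref{eq:linear}, the estimator $\frac s{1+s}\Y_s$ is then the conditional mean, so $\nabla\ln q_0=-sq_1/q_0=-\frac{s}{1+s}\by$. It follows that $\Y_s\sim\mathcal{N}(\mathbf{0},(1+\frac1s)\I)$ and, by characteristic functions, that $\X\sim\mathcal{N}(\mathbf{0},\I)$. This input is not feasible for $\beta<1$. Hence $\mathrm{M}_n(s)<\frac1{1+s}$ for every $s>0$, and $W_0(n)=s_0$. \qed

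\end{document}
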